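\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\intl}{\int_0^\infty}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
{\Large\bf A Complete Set of Recurrence Relations}\\[.4truecm]
{\Large\bf for Sunset-Type Diagrams with Arbitrary Masses}\\[.8truecm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine all linear relations, with coefficients rational in
the dimension $D$, between multiloop sunset-type diagrams with positive
integer powers of the propagators. The result holds for any number of loops,
for every fixed choice of nonnegative masses, and for zero or timelike
external momentum. Thresholds, pseudothresholds and on-shell points are
included. A recursion in configuration space, exact in $D$, reduces every
diagram to a basis whose size is found by counting sums and differences of
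the masses. We prove that the basis integrals are linearly independent as
functions of $D$, so that no method can reduce them further.
\end{abstract}

\section{Introduction}
Precision calculations in perturbative field theory produce large numbers of
Feynman integrals which differ only in the powers of their propagators.
Integration by parts~\cite{ibp} expresses them through finitely many master
integrals~\cite{finite} with coefficients rational in the dimension $D$.
A reduction gives an upper bound for the number of independent integrals. It
does not show that the remaining ones are independent. Special kinematic
points need particular care. For instance, the master integrals of an
on-shell two-loop sunset were found to obey a relation which the standard
reduction had missed~\cite{extra}.

Sunset-type diagrams, also called water melons or bananas, are the natural
place to study this question at all loop orders, since in configuration space
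they are one-dimensional integrals of Bessel functions~\cite{wm}. Groote,
K\"orner and Pivovarov~\cite{GKP} used this fact to reduce the three-loop
equal-mass vacuum water melon of ref.~\cite{b3b4}, through first order in the
regularization parameter, to the two sequences
\begin{equation}
I_0(q)=\intl K_0^4(x)x^qdx,\qquad I_0^l(q)=\intl K_0^4(x)x^q\ln x\,dx .
\label{old}
\end{equation}

Much has been learned since. For moments of powers of $K_0$ the recurrences
and the underlying cohomology are known~\cite{BS,BBBG,FSY}. With $n$ generic
masses and generic momentum there are $2^n-1$ master integrals, tadpoles
included~\cite{KK,BBKP}. The count of ref.~\cite{BBKP} treats the powers of
the propagators as free variables and also allows massless lines. For equal
masses and generic momentum there are $n$ master integrals (see
e.g.~\cite{PWW}). Duhr, Maggio, Semper and Stawinski~\cite{DMSS} have
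included permutation symmetries in the count by Euler characteristics and
have evaluated it, at generic momentum, for all patterns of equal masses up
to four loops. Most recently Brunello, Flieger, Goto, Matsubara-Heo and
Takayama~\cite{Dmod} proved that the differential system in the masses and
the momentum has rank $2^n-1$ and, for nonresonant exponents, irreducible
monodromy.

In this paper the powers are integers, and the masses and the momentum are
fixed numbers. Neither monodromy in the kinematic variables nor analytic
dependence on the powers is then available, and the only variable left is
$D$. We find the exact number of linearly independent diagrams at every such
point with zero or timelike momentum, at every loop order. The upper bound
extends familiar arguments to degenerate points. The main result is the
matching lower bound, which to our knowledge has not been proved before, even
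for the equal-mass vacuum diagrams at general loop order.

The proof uses the difference equations in $D$ introduced by
Tarasov~\cite{Tarasov} and, like Lee's method~\cite{Lee}, the growth of their
solutions in the complex $D$ plane. Comparing solutions which are regular in
opposite half-planes is an idea of Birkhoff~\cite{Birkhoff}. Contour
rotations similar to ours were applied to Bessel moments by Zhou~\cite{Zhou}.

We fix the notation in Sec.~2. In Sec.~3 we state the result and compare it
with known cases. Sec.~4 contains the reduction and Sec.~5 the proof of
independence. We conclude in Sec.~6. Two technical points are treated in the
Appendix.

\section{Basic relations}
Two vertices are joined by $n\ge1$ lines with masses $m_1,\dots,m_n>0$ and by
$\ell\ge0$ massless lines. We assume at least two loops, $n+\ell\ge3$. The
external momentum $p$ is either zero or timelike, $p^2=-m_0^2$ in Euclidean
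notation with $m_0>0$. In the second case we treat it as an additional line
with label $0$. From now on ``line'' means one of the $N$ labels which carry
a mass, so that $N=n$ for $p=0$ and $N=n+1$ otherwise. We put
\begin{equation}
\nu=1-\frac D2,\qquad L=N+\ell-1,\qquad\kappa=N+2\ell-2\ge1 .
\end{equation}
The massive and the massless propagator, raised to the power $\mu+1$ in
momentum space, become~\cite{wm,GKP}
\begin{equation}
\frac{(x/m)^{\nu+\mu}K_{\nu+\mu}(mx)}{(2\pi)^{1-\nu}2^\mu\mu!}
\qquad\mbox{and}\qquad
\frac{\Gamma(-\nu-\mu)\,x^{2\nu+2\mu}}{4^{\mu+1}\pi^{1-\nu}\mu!}.
\label{prop}
\end{equation}
A diagram is the integral of the product of its propagators with the radial
measure $x^{2-2\nu}dx/x$. For $p\ne0$ the angular average of the plane wave
adds a factor proportional to $(m_0x)^\nu I_{-\nu}(m_0x)$.

We need three solutions of the modified Bessel equation~\cite{Watson},
\begin{equation}
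K=K_\nu/\pi,\qquad I=I_\nu,\qquad\bar I=I_{-\nu}=I+sK,\qquad
s=2\sin\pi\nu .
\label{three}
\end{equation}
Let $t=x^2$ and $\theta=x\,d/dx$. To a solution $Z_i$ on line $i$ we attach
the pair $u_i=(m_ix)^\nu Z_i(m_ix)$ and $v_i=(2\nu-\theta)u_i$. Bessel's
equation then reads
\begin{equation}
\theta u_i=2\nu u_i-v_i,\qquad\theta v_i=-m_i^2t\,u_i .
\label{ode}
\end{equation}
Let $V$ be the space of polynomials $\omega(t,u,v)$ over $\C(\nu)$ which are
linear and homogeneous in each pair $(u_i,v_i)$ and symmetric under
permutations of internal lines of equal mass. We define the integrand
\begin{equation}
\omega[Z]=x^{2+2(\ell-1)\nu}\,\omega(t,u,v).
\end{equation}
The notation $Z=I^SK^{S^c}$ means that the lines in the set $S$ carry $I$ and
the others carry $K$. For a set $T$ of lines we have
\begin{equation}
\omega[I^T\bar I^{T^c}]=x^{2+2e_T\nu}\times(\mbox{entire function of }x^2),
\qquad e_T=|T|+\ell-1 .
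\label{origin}
\end{equation}
Every integrand is a combination of these. As usual in dimensional
regularization, integrals starting at the origin are defined term by term
through $\int_0^xy^{a-1}dy=x^a/a$. No exponent vanishes for
$\nu\notin\mathbb Q$, and the value does not depend on the direction in which
the contour leaves the origin.

The physical integral is
\begin{equation}
F(\omega)=\intl\omega[Z]\frac{dx}x,\qquad
Z_1=\dots=Z_n=K,\quad Z_0=\bar I .
\label{phys}
\end{equation}
On the imaginary axis all integrands are $O(|x|^{\kappa\re\nu+C})$ at
infinity, with $C$ independent of $\nu$. For sufficiently negative $\re\nu$
the contour can therefore be turned to the positive imaginary axis. This form
defines $F$ at and above threshold, where it implements the prescription
$m_i^2-i0$.

The functions $\varphi_\mu=(mx)^{\nu+\mu}K_{\nu+\mu}(mx)/\pi$ obey
\begin{equation}
\varphi_0=u,\qquad\varphi_1=v,\qquad
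\varphi_{\mu+2}=2(\nu+\mu+1)\varphi_{\mu+1}+m^2t\,\varphi_\mu .
\label{bessel}
\end{equation}
Hence, up to a factor common to the whole family, each diagram equals
$F(\omega)$ for some $\omega\in V$. Conversely, $v_0$ can be removed from any
$F(\omega)$ by a partial integration, and powers of $t$ can be traded for
higher powers of a propagator by Eq.~(\ref{bessel}). The space spanned by all
diagrams over $\C(D)=\C(\nu)$ is thus $F(V)$, up to the common factor.

\section{Number of master integrals: explicit examples}
Borrowing a term from the theory of polygon spaces~\cite{HK}, we call a set
$S$ of lines {\em short\/} if
\begin{equation}
\delta_S=\sum_{i\notin S}m_i-\sum_{i\in S}m_i>0 .
\end{equation}
Two sets have the same {\em type\/} if they differ by a permutation of
internal lines of equal mass. Line $0$ is never permuted, even if $m_0$
equals an internal mass. Let $r$ be the number of types of short sets. Our
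result is the following.

\medskip\noindent
{\em For every choice of masses and momentum allowed in Sec.~2, the number of
diagrams which are linearly independent over $\C(D)$ is}
\begin{equation}
\dim F(V)=\begin{cases}r-1&\mbox{if $p\ne0$ and $\ell=0$,}\\
r&\mbox{otherwise.}\end{cases}
\label{main}
\end{equation}
{\em All linear relations between the diagrams follow from
Eq.~(\ref{bessel}), permutations of lines of equal mass, and partial
integration in $x$.}

\medskip
The constants in $\C(D)$ are arbitrary, so the coefficients of a relation may
depend on the masses in any way. To make $r$ explicit, let the distinct
nonzero internal masses $m_a$ occur $n_a$ times. Let $Q(m_0)$ be the number
of integer solutions of $\sum_a(n_a-2j_a)m_a=m_0$ with $0\le j_a\le n_a$.
Then
\begin{equation}
r=\frac12\Big(\prod_a(n_a+1)-Q(0)\Big)\quad(p=0),\qquad
r=\prod_a(n_a+1)-Q(m_0)\quad(p\ne0).
\end{equation}
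Products of tadpoles belong to $F(V)$ (see Sec.~4.3) and are included in the
count. For $\ell=0$ one finds, for example,
\begin{center}
\begin{tabular}{llc}
masses&momentum&independent integrals\\\hline
generic&generic&$2^n-1$\\
equal&generic&$n$\\
generic&zero&$2^{n-1}$\\
equal&zero&$\lceil n/2\rceil$\\
equal&on shell, $m_0=m$&$2\lfloor n/2\rfloor$\\
equal&threshold, $m_0=nm$&$n-1$
\end{tabular}
\end{center}
The first two rows agree with refs.~\cite{KK,BBKP,PWW}. For $\ell\ge1$ and
generic kinematics we obtain $2^n$, as in ref.~\cite{BBKP}.

The two-loop vacuum diagram with three different masses has $r=4$, which
drops to $3$ for $m_3=m_1+m_2$. Only the three tadpole products are then
left, in agreement with the factorization formula of ref.~\cite{DS}.
Eq.~(\ref{main}) shows that equal masses and relations $\sum\pm m_i=0$ are
the only causes of such a drop at any loop order. A condition like
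$m_3^2=m_1^2+m_2^2$ has no effect.

\section{Reduction}
By Eq.~(\ref{ode}) we have $\theta\,\omega[Z]=(\nabla\omega)[Z]$ with
\begin{equation}
\nabla=\Lambda-E,\qquad
E=\sum_i\Big(v_i\frac\partial{\partial u_i}
+m_i^2t\,u_i\frac\partial{\partial v_i}\Big).
\end{equation}
Here $\Lambda$ multiplies the monomial
\begin{equation}
t^q\prod_iu_i^{1-k_i}v_i^{k_i},\qquad k_i\in\{0,1\},\quad k=\sum_ik_i,
\label{mono}
\end{equation}
by $2q+2+2(L-k)\nu$. Eq.~(\ref{origin}) excludes surface terms, so $F$
vanishes on $\nabla V$. In this section we show that $H=V/\nabla V$ has
dimension at most $r$. For generic masses the argument is close to the graded
count in ref.~\cite{Dmod}.

\subsection{Reduction for arbitrary masses}
Give the monomial~(\ref{mono}) the degree $d=2q+k$, and let $V_d$ be the part
of $V$ of degree $d$. The operator $\Lambda$ preserves the degree and is
invertible, while $E$ raises the degree by one. Looking at the term of lowest
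degree we see that $\nabla$ is injective.

For $d\ge N-1$, setting $t=1$ identifies $V_d$ with the space of all
symmetric multilinear forms whose $k$ has the parity of $d$. At $t=1$ the
operator $E$ is diagonalizable. Its eigenvectors are the symmetrized products
\begin{equation}
\prod_{i\in S}(v_i-m_iu_i)\prod_{i\notin S}(v_i+m_iu_i),
\label{eigen}
\end{equation}
one for each type, with eigenvalues $\delta_S$. So $E$ has rank $2r$. It is
bijective on its image and exchanges the two parities, hence it has rank $r$
on each of them. If $P_d$ denotes its kernel in $V_d$, then
\begin{equation}
V_d=EV_{d-1}\oplus P_d\qquad(d\ge N).
\end{equation}

On $V_d$ we have $\Lambda=d+2+2L\nu-(1+2\nu)k$. On the
products~(\ref{eigen}) the operator $k=\sum v_i\partial/\partial v_i$ acts as
$N/2$ plus terms in which the sign of one $m_i$ is reversed. Such a reversal
changes $\delta_S$ by $\pm2m_i\ne0$. For $\psi\in P_d$ we therefore have
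\begin{equation}
\nabla\psi=\Lambda\psi=\lambda_d\psi+E\alpha',\qquad
\lambda_d=\kappa\nu+d+2-\frac N2,
\end{equation}
with some $\alpha'\in V_{d-1}$. Since $E\alpha\equiv\Lambda\alpha$ modulo
$\nabla V$, we arrive at the recursion
\begin{equation}
E\alpha+\psi\ \equiv\ \Lambda\Big(\alpha-\frac{\alpha'}{\lambda_d}\Big),
\label{rec}
\end{equation}
which takes any element of $V_d$ with $d\ge N$ to $V_{d-1}$. The number of
steps grows linearly with the total power of the propagators, and all steps
use the same decomposition of $E$.

We are left with $V_0\oplus\dots\oplus V_{N-1}$. Into this space $\nabla$
maps $V_0\oplus\dots\oplus V_{N-2}\oplus P_{N-1}$ injectively. Any complement
of the image spans $H$, and so
\begin{equation}
\dim H\le\dim V_{N-1}-\dim P_{N-1}=r .
\label{upper}
\end{equation}

\subsection{Reduction to integrals containing $K_\nu^n(x)$}
For $p=0$ and $m_1=\dots=m_n=1$, let $M_q^k$ be $\pi^n$ times the integral of
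the monomial~(\ref{mono}). The relations $F(\nabla\omega)=0$ read
\begin{equation}
(n-k)M_q^{k+1}=2\big(q+1+(L-k)\nu\big)M_q^k-kM_{q+1}^{k-1}.
\label{equal}
\end{equation}
For $k<n$ they remove all factors $v$ without raising the degree. The
diagrams are thus spanned by the $r=\lceil n/2\rceil$ integrals
\begin{equation}
M_q=\intl K_\nu^n(x)\,x^{\kappa\nu+2q+1}dx,\qquad0\le q<n/2 ,
\end{equation}
which form a basis by Eq.~(\ref{main}). The case $k=n$ of Eq.~(\ref{equal})
is a recurrence in $q$. For $n=4$, $\ell=0$ and $q\ge1$ it is
\begin{eqnarray}
32(q+\nu+1)M_{q+1}&=&(2q+2\nu+1)\big(5(2q+2\nu+1)^2+3-32\nu^2\big)M_q
\nonumber\\&&-\ 8q(q-\nu)(q+\nu)(q+2\nu)(q+3\nu)M_{q-1}.
\end{eqnarray}
In the notation of Eq.~(\ref{old}),
$M_q=I_0(2q+1)+2\nu I_0^l(2q+1)+O(\nu^2)$. At $\nu=0$ we recover the known
recurrence~\cite{BS,BBBG}. For $q=1$ it gives $8M_2=18M_1-M_0$, which is
satisfied by the values $M_0=\frac78\zeta(3)$,
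$M_1=\frac7{32}\zeta(3)-\frac3{16}$ and
$M_2=\frac{49}{128}\zeta(3)-\frac{27}{64}$ of ref.~\cite{GKP}.

\subsection{Tadpoles and the shift of dimension}
Let $\ell=0$. In the total derivative
\begin{equation}
\omega_b=\nabla\Big(t^{-1}(2\nu u_b-v_b)\prod_{i\ne b}v_i\Big)
\label{tad}
\end{equation}
the terms with $t^{-1}$ cancel, so that $\omega_b$ lies in $V$ after
symmetrization. Its integral is minus the coefficient of $x^0$ in
$x^{-2\nu}(\theta u_b)\prod_{i\ne b}v_i$. If line $b$ carries $K$ and the
others carry $K$ or $\bar I$, this coefficient is nonzero. For an internal
line $b$ it gives the product of the tadpoles of the other internal lines. If
line $b$ carries $\bar I$, there is no term $x^0$. For $p\ne0$ it follows
that $\omega_0$ is nonzero in $H$ while $F(\omega_0)=0$. This accounts for
the first case in Eq.~(\ref{main}). For $\ell=1$ the single tadpole product
arises in the same way from $\nabla(t^{-1}\prod v_i)$.

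Now let each $Z_i$ be one of $K$, $I$, $\bar I$. Up to an overall sign, the
shift $\nu\to\nu+1$ in $\omega[Z]$ amounts to shifting the coefficients of
$\omega$, substituting
\begin{equation}
u_i\to v_i,\qquad v_i\to2(\nu+1)v_i+m_i^2t\,u_i ,
\end{equation}
and multiplying by $t^{\ell-1}$. The result lies in $V$, except for a
multiple of $t^{-1}\prod v_i$ if $\ell=0$. This term is removed by
$(\nabla+2\nu)(t^{-1}\prod v_i)\in V$, where no surface term arises. By
Eq.~(\ref{upper}), every integral $f(\nu)$ of $\omega[Z]$ along a ray
therefore satisfies a difference equation
\begin{equation}
f(\nu)=\sum_{j=1}^ra_j(\nu)f(\nu+j),\qquad a_j\in\C(\nu).
\label{shift}
\end{equation}

\section{Independence}
We attach to $\omega$ an auxiliary integral $G_S$ for each short set $S$.
Together these integrals determine the class of $\omega$ in $H$. We then show
that $F(\omega)=0$ forces them to vanish one after the other as lines are
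added to $S$. Denominators are cleared throughout, so that the coefficients
of $\omega$ are polynomials in $\nu$. We write $b$ for the set $\{b\}$.

\subsection{Auxiliary integrals}
For short $S$ we define
\begin{equation}
G_S(\omega)=\intl\omega[I^SK^{S^c}]\frac{dx}x .
\end{equation}
The integrand decays like $e^{-\delta_Sx}$ up to powers. The integral
vanishes on $\nabla V$ and depends only on the type of $S$.

Fix an irrational $\nu$ between $0$ and $1$, where all $G_S$ converge.
Suppose that $\sum a_SG_S$ vanishes on all $\omega$ with constant
coefficients, where $a_S$ depends only on the type. Replacing $\omega$ by
$t^q\omega$ we see that all even moments of
$x^{-1}\sum a_S\,\omega[I^SK^{S^c}]$ vanish. The cosine transform of this
function is analytic in a strip and has a vanishing Taylor series, so the
function is zero. The Wronskian of $I$ and $K$ is nonzero and $\omega$ is an
arbitrary symmetric form. Hence all $a_S$ vanish.

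It follows that there are $r$ elements of $V$ on which the $r\times r$
determinant of the $G_S$ is not identically zero. With Eq.~(\ref{upper}) we
obtain:

\medskip\noindent
{\bf(A)} {\em $H$ has dimension $r$. The matrix of the $G_S$ on a basis of
$H$ is invertible over the meromorphic functions of $\nu$.}

\subsection{Large negative dimension}
We call $f(\nu)$ a {\em right function of rate $a$} if it is meromorphic, has
finitely many poles in each half-plane $\re\nu\ge\nu_0$, and is
$O(|\nu|^Ca^{\re\nu})$ there for large $|\nu|$. A {\em left function of rate
$a$} is holomorphic and obeys the same bound in some half-plane
$\re\nu\le\nu_0$. Rates are positive numbers. We put
\begin{equation}
g_S=G_S(\omega)/\Gamma(\nu)^\kappa ,
\end{equation}
with the convention $g_S=0$ if $S$ is not short.

For $\re\mu>-1/2$ one has Poisson's integrals~\cite{Watson}
\begin{equation}
(mx)^\mu Z(mx)=\frac{x^{2\mu}}{2^\mu\sqrt\pi\,\Gamma(\mu+\frac12)}
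\int|w^2-m^2|^{\mu-1/2}e^{-xw}dw ,
\label{poisson}
\end{equation}
with the range $w>m$ for $Z=K_\mu/\pi$ and $|w|<m$ for $Z=I_\mu$. Let $S$ be
short with $e_S\ge0$. We insert Eq.~(\ref{poisson}) with $\mu=\nu+k_i$ and
integrate over $x$. The monomial~(\ref{mono}) contributes to $G_S$ the term
\begin{equation}
\pm\frac{\Gamma(2L\nu+2j)}{\prod_i2^{\nu+k_i}\sqrt\pi\,
\Gamma(\nu+k_i+\frac12)}
\int\Phi^\nu\,W^{-2j}\prod_i|w_i^2-m_i^2|^{k_i-1/2}dw_i ,
\label{mellin}
\end{equation}
where $j=1+q+k$ and
\begin{equation}
W=\sum_iw_i,\qquad\Phi=W^{-2L}\prod_i|w_i^2-m_i^2| .
\end{equation}
The region is $|w_i|<m_i$ for $i\in S$ and $w_i>m_i$ for $i\notin S$, and in
it $W>\delta_S$. It becomes bounded in the variables $z=1/W$, $w_i$
($i\in S$) and $y_i=zw_i$ ($i\notin S$), where one $y_i$ is eliminated by
$zW=1$. In these variables
\begin{equation}
\Phi=z^{2e_S}\prod_{i\in S}(m_i^2-w_i^2)\prod_{i\notin S}(y_i^2-m_i^2z^2).
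\label{compact}
\end{equation}
The rest of the measure consists of the brackets in Eq.~(\ref{compact}),
raised to the powers $k_i-1/2$, and of $z$ to the power
$1+2q+2\sum_{i\in S}k_i$. For $\re\nu\ge1$ the integral is therefore
$O(c_S^{\re\nu})$, where $c_S$ is the maximum of $\Phi$ on the closed region.
Stirling's formula bounds the prefactor, and Eq.~(\ref{shift}) carries the
bound to any half-plane $\re\nu\ge\nu_0$. Thus $g_S$ is a right function of
rate
\begin{equation}
\beta c_S,\qquad\beta=2^{-N}(2L)^{2L}.
\label{rate}
\end{equation}

The only set with $e_S<0$ is $S=\emptyset$ for $\ell=0$. In this case
$G_\emptyset$ is a combination of vacuum diagrams with $N$ massive lines. By
the Feynman parameter representation, each of them contributes a term
\[
c^\nu\,\Gamma(1-\nu)\,\Gamma\Big(L\nu+1+\sum\mu_i\Big)
\int{\cal U}^{\nu-1}\delta\Big(1-\sum m_i^2\alpha_i\Big)
\prod\alpha_i^{\mu_i}d\alpha_i
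\]
with a constant $c>0$ and ${\cal U}=\sum_i\prod_{j\ne i}\alpha_j$. Since
$s\Gamma(1-\nu)=2\pi/\Gamma(\nu)$ and $L=\kappa+1$, the product
$sg_\emptyset$ is a right function.

\subsection{Separation of different masses}
The representation~(\ref{mellin}) has the following consequence.

\medskip\noindent
{\bf(B)} {\em Let $B$ be a set of lines outside $S$, and let
$\sum_{b\in B}g_{S\cup b}=0$. Then the part of this sum which comes from the
lines of any one mass vanishes by itself.}

\medskip
We may assume that all $S\cup b$ are short. For $U=S\cup b$ we integrate in
Eq.~(\ref{mellin}) over the level sets $\Phi=\phi$ and turn polynomials in
$\nu$ into derivatives with respect to $\ln\phi$. This gives
\begin{equation}
G_U=\frac{\Gamma(2L\nu)}{2^{N\nu}\Gamma(\nu+\frac32)^N}
\intl\phi^\nu\rho_U(\phi)\,d\phi
\end{equation}
with a distribution $\rho_U$ which vanishes for $\phi>c_U$. Let $c_U^*$ be
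the smallest positive critical value of $\Phi$ or of its restriction to the
face $z=0$. Then $\rho_U$ is real analytic for $0<\phi<c_U^*$ (see the
Appendix). We shall show that
\begin{equation}
c_{S\cup b'}<c^*_{S\cup b}\qquad\mbox{for}\quad m_{b'}<m_b .
\label{order}
\end{equation}
This implies (B). Indeed, $\sum_b\rho_{S\cup b}=0$ by the uniqueness of the
Mellin transform. The contribution of the heaviest lines therefore vanishes
above the largest $c_{S\cup b'}$ of the lighter ones. By Eq.~(\ref{order})
and analyticity it vanishes everywhere. One then proceeds to the next mass.

To find the interior critical points of $\Phi$, put $\zeta=2L/W$ and
$\sigma_i=\sqrt{1+m_i^2\zeta^2}$. The equations $\zeta(w_i^2-m_i^2)=2w_i$
give $w_i=(1-\sigma_i)/\zeta$ for $i\in U$ and $w_i=(1+\sigma_i)/\zeta$ for
$i\notin U$. Summing over $i$ we obtain
\begin{equation}
\sum_{i\notin U}(\sigma_i-1)=\sum_{i\in U}\sigma_i+|U|+2\ell-2 .
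\label{crit}
\end{equation}

First let $e_U\ge1$, so that $|U|+2\ell-2\ge0$. After division by $\zeta$ the
left hand side of Eq.~(\ref{crit}) increases with $\zeta$ and the right hand
side decreases. There is thus only one critical point. Since $\Phi$ vanishes
on the whole boundary, this point is the maximum, and $c_U^*=c_U$. We now
write $W^{-2L}$ as a constant times $\max_\zeta\zeta^{2L}e^{-\zeta W}$ and
maximize over the $w_i$ first. With a constant independent of $U$ we find
\begin{equation}
c_U={\rm const}\cdot\max_{\zeta>0}\ \zeta^{2L-2N}
\prod_i(\sigma_i+1)e^{-\sigma_i}
\prod_{i\in U}\frac{\sigma_i-1}{\sigma_i+1}e^{2\sigma_i}.
\end{equation}
Each factor of the last product increases strictly with $m_i$, which proves
Eq.~(\ref{order}).

There remains the case $e_U=0$, that is $\ell=0$ and $U=b$. On the face $z=0$
we have $\Phi=(m_b^2-w_b^2)\prod y_i^2$ with $\sum y_i=1$. Its only positive
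critical value is
\begin{equation}
\tau_b=m_b^2L^{-2L}.
\end{equation}
Eq.~(\ref{crit}) becomes $\sum_{i\ne b}(\sigma_i-1)=\sigma_b-1$. At a
solution one has
\[
\Phi=\tau_b\Big(1+\frac{\sigma_b-1}2\Big)^{-1}
\prod_{i\ne b}\Big(1+\frac{\sigma_i-1}2\Big)\ge\tau_b ,
\]
so that $c_b^*=\tau_b$. If some line is heavier than $b$ there is no
solution, and then $c_b=\tau_b$ as well. This proves Eq.~(\ref{order}) in the
remaining case.

\subsection{Large positive dimension}
Let $\re\nu\le\nu_0$ with $\nu_0$ sufficiently negative, and let $J^\pm[Z]$
be the integral of $\omega[Z]dx/x$ from $0$ to $\pm i\infty$. We introduce
\begin{equation}
J_T=J^+[I^T\bar I^{T^c}],\qquad Y_S=(J^+-J^-)[K^S\bar I^{S^c}].
\end{equation}
The contour of $Y_S$ can be moved to a vertical line in $\re x>0$. Hence
$Y_S$ is holomorphic in $\nu$. Its integrand is
$O(|x|^{\kappa\re\nu+C}e^{\delta_S\re x})$. If $\delta_S\le0$ we can close
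the contour to the right, so
\begin{equation}
Y_S=0\qquad\mbox{unless $S$ is short.}
\label{long}
\end{equation}

Put $\xi=e^{i\pi\nu}$, so that $s=i\xi^{-1}(1-\xi^2)$. Eq.~(\ref{origin})
gives $J^-[I^T\bar I^{T^c}]=\xi^{-2e_T}J_T$. Substituting $I=\bar I-sK$ we
find
\begin{equation}
(1-\xi^{-2e_T})J_T=\sum_{U\subseteq T}(-s)^{|U|}Y_U .
\label{JY}
\end{equation}
On the other hand we can turn the contours of $G_S$ and $F$ to the positive
imaginary axis and substitute $K=(\bar I-I)/s$. This gives
\begin{equation}
G_S=s^{|S|-N}\sum_{T\supseteq S}(-1)^{|T|-|S|}J_T,\qquad
F=s^{-n}\sum_{T\not\ni0}(-1)^{|T|}J_T .
\label{GJ}
\end{equation}

For $e_T=0$ the left hand side of Eq.~(\ref{JY}) vanishes. Thus
$Y_\emptyset=0$ for $\ell=1$, while for $\ell=0$ the function
$Y_b=Y_\emptyset/s$ is the same for all lines $b$. With the normalization
factor
\[
\chi=(-1)^\ell\Big(\frac{\Gamma(1-\nu)}{2\pi}\Big)^\kappa
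=(-1)^\ell\big(s\Gamma(\nu)\big)^{-\kappa}
\]
we define
\begin{equation}
h_S=\begin{cases}\chi Y_S&(e_S\ge1),\\
-\chi J^-[K^S\bar I^{S^c}]&(e_S=0),\end{cases}\qquad
h_*=\begin{cases}\chi Y_b&(\ell=0),\\0&(\ell\ge1).\end{cases}
\label{hdef}
\end{equation}
For $e_S=0$ the integral converges at the origin, so all these functions are
holomorphic for $\re\nu\le\nu_0$. They determine the $J_T$. For $e_T\ge1$,
Eq.~(\ref{JY}) gives
\begin{equation}
\chi J_T=-\frac{\xi^{2e_T}}{1-\xi^{2e_T}}
\Big(\sum_{U\subseteq T,\ e_U\ge1}(-s)^{|U|}h_U+(1-|T|)s\,h_*\Big).
\label{Jh}
\end{equation}
For $\ell=1$ we have in addition $\chi J_\emptyset=-h_\emptyset$. For
$\ell=0$ we use Eq.~(\ref{JY}) with $T=\emptyset$ and the identity
$J_b=J^-[I^b\bar I^{b^c}]$ to obtain
\begin{equation}
\chi J_\emptyset=\frac{s\,h_*}{1-\xi^2},\qquad
\chi J_b=s\,h_b+\frac{\xi^2s\,h_*}{1-\xi^2}.
\end{equation}

We insert these expressions into Eq.~(\ref{GJ}) and expand at $\xi=0$, which
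corresponds to $\im\nu\to+\infty$. The term $(T,U)$ of Eq.~(\ref{Jh}) enters
$g_S$ with $\xi^{2|T|-|S|-|U|}$ times a power series in $\xi^2$. Since
$T\supseteq S\cup U$, only $U=S$ contributes at order zero, and only sets
which differ from $S$ by one line contribute at first order. For short $S$
with $e_S\ge0$ the result is the connection formula
\begin{equation}
g_S=h_S+i\xi\Big(\sum_{b\notin S}h_{S\cup b}+d_S\Big)+O(\xi^2).
\label{connect}
\end{equation}
Here $d_S$ is a combination, with constant coefficients, of $h_*$ and of the
$h_U$ with $U\subsetneq S$ and $e_U\ge1$. The symbol $O(\xi^j)$ stands for a
combination of the functions~(\ref{hdef}) whose coefficients are rational in
$\xi$ and vanish to order $j$ at $\xi=0$. In the same way
\begin{equation}
sg_\emptyset=h_*-\sum_bh_b+O(\xi)\qquad(\ell=0),
\label{empty}
\end{equation}
and the equation $F(\omega)=0$ takes the form
\begin{eqnarray}
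h_\emptyset+i\xi\sum_{b\ne0}h_b&=&O(\xi^2)\qquad(\ell\ge1),\label{F1}\\
h_*-\sum_{b\ne0}h_b-i\xi\sum_{|U|=2,\ 0\notin U}h_U&=&O(\xi^2)
\qquad(\ell=0).\label{F0}
\end{eqnarray}

We claim that {\em all the functions~(\ref{hdef}) are left functions}.
Consider the line $\re\nu=\nu_0$ for $\im\nu\to+\infty$, and let $M(\nu)$ be
the largest of their moduli. For short $S$, Eq.~(\ref{connect}) bounds
$|h_S|$ by $C|\nu|^C+C|\xi|M$. The other $h_S$ with $e_S\ge1$ vanish. For
$\ell=0$ one function remains. It is $h_*$ if every single line is short.
Otherwise exactly one line $b$ is not short, $h_*=0$ by Eq.~(\ref{long}), and
it is $h_b$. In both cases Eq.~(\ref{empty}) gives the same bound for this
function. Since $\xi\to0$, we conclude that $M$ grows at most like a power.

If $\omega$ has real coefficients, the conjugation
$f(\nu)\to\overline{f(\bar\nu)}$ exchanges $J^+$ and $J^-$. It therefore acts
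as
\begin{equation}
h_*\to-h_*,\qquad h_S\to-h_S\quad(e_S\ge1),\qquad
h_S\to h_S-h_*\quad(e_S=0).
\label{conj}
\end{equation}
This extends the power bound to $\im\nu\to-\infty$, and by linearity it holds
for complex $\omega$ as well. In the Appendix we show that the functions are
of exponential type in the half-plane. The Phragm\'en--Lindel\"of theorem
then proves the claim.

The value of the rate is needed in one case only. Let $\ell=0$ and let the
line $b$ not be short. The contour of $h_b$ can then be turned to the
positive real axis. We use Eq.~(\ref{poisson}) with $\mu=-\nu-k_i$ and
integrate over $x$. Up to rational factors, each monomial gives
$2^{N\nu}\chi\,\Gamma(-2\nu)/\Gamma(\frac12-\nu)^N$ times the integral of
$\Psi^{-\nu}$ against a fixed positive measure, where
\[
\Psi=W^{-2}\prod_i|w_i^2/m_i^2-1|,\qquad w_b>m_b,\quad|w_i|<m_i\ (i\ne b).
\]
This integral converges at $\nu_0$ because the $x$ integral does. For
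$a=W-w_b$ we have $|a|/m_b\le\max_{i\ne b}|w_i|/m_i$, and hence
\[
m_b^4W^2\Psi\le(w_b^2-m_b^2)(m_b^2-a^2)=m_b^2W^2-(m_b^2+aw_b)^2 .
\]
So $\Psi\le m_b^{-2}$. By Stirling's formula $h_b$ is a left function of rate
\begin{equation}
2^{N-2}m_b^2=\beta\tau_b .
\label{heavy}
\end{equation}

\subsection{A uniqueness property}
The connection formula yields exact identities because of the following
elementary gap theorem (for results of this kind see ref.~\cite{Levinson}).

\medskip\noindent
{\bf(C)} {\em Let $g$ be a right function of rate $a$ and $h$ a left function
of rate $a'>a$. If $g-h=O(|\nu|^Ce^{-\pi\im\nu})$ for $\im\nu\to+\infty$ on
the line $\re\nu=\nu_0$, then $g=h=0$.}

\medskip
To see this, multiply both functions by a polynomial which removes the poles
of $g$ in $\re\nu\ge\nu_0$. By the Paley--Wiener--Schwartz theorem their
values on the line are the Fourier transforms of tempered distributions
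supported in $\tau\le\ln a$ and $\tau\ge\ln a'$, respectively. The difference
of these distributions is the boundary value of
\[
\frac1{2\pi}\int_{-\infty}^\infty e^{-iy\tau}(g-h)(\nu_0+iy)\,dy ,
\]
which is holomorphic for $0<\im\tau<\pi$. The boundary value vanishes between
$\ln a$ and $\ln a'$. By the reflection principle the holomorphic function is
zero. The two distributions are then equal and have disjoint supports, so
both vanish.

The zero function has every rate. In particular, a right or left function
which is $O(\xi)$ vanishes identically.

\subsection{Absence of further relations}
We first derive the step which adds a line. Let $S$ be short with $e_S\ge0$.
Suppose that $h_*=0$, that $g_S=0$, and that $g_U=0$ for all $U\subseteq S$
with $e_U\ge1$. By Eq.~(\ref{connect}) the corresponding $h_S$ and $h_U$ are
$O(\xi)$, so they vanish by (C). Then $d_S=0$, and Eq.~(\ref{connect})
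divided by $\xi$ shows that $\sum_{b\notin S}h_{S\cup b}$ is $O(\xi)$. This
sum vanishes too. We now use Eq.~(\ref{connect}) for the short sets $S\cup b$
and Eq.~(\ref{long}) for the others, and apply (C) once more. We obtain
\begin{equation}
\sum_{b\notin S}g_{S\cup b}=0 .
\label{step}
\end{equation}
By (B) this sum splits according to the mass of $b$. Internal lines of equal
mass give equal terms.

Now let $F(\omega)=0$. We show that $g_S=0$ for all $S$, except possibly for
$S=\emptyset$ and $S=\{0\}$ when $\ell=0$ and $p\ne0$.

{\em Start for $\ell\ge1$.} Applying (C) twice to Eq.~(\ref{F1}) we find
$h_\emptyset=0$ and $\sum_{b\ne0}h_b=0$. By Eq.~(\ref{connect}) and (C) it
follows that $g_\emptyset=0$ and $\sum_{b\ne0}g_b=0$. Statement (B) gives
$g_b=0$ for each internal line. If line $0$ is present, Eq.~(\ref{step}) with
$S=\emptyset$ gives $g_{\{0\}}=0$. All sets with at most one line are thus
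settled.

{\em Start for $\ell=0$.} Applying (C) twice to Eq.~(\ref{F0}) we find
\begin{equation}
h_*=\sum_{b\ne0}h_b,\qquad\sum_{|U|=2,\ 0\notin U}h_U=0 .
\label{start}
\end{equation}
If some line is not short, then $h_*=0$. Otherwise the diagram is a vacuum
diagram or lies below threshold, and $F$ is real. The real and imaginary
parts of $\omega$ are then annihilated separately, so we may take $\omega$
real. By Eq.~(\ref{conj}) the conjugate of the first equation
in~(\ref{start}) is $-h_*=h_*-nh_*$. Since $n\ge3$, we again have $h_*=0$.

If all internal lines are short, Eq.~(\ref{connect}) now shows that
$\sum_{b\ne0}g_b=O(\xi)$. If an internal line $b'$ is not short, it shows
that $\sum_{b\ne0}g_b=-h_{b'}+O(\xi)$. In that case $b'$ is strictly the
heaviest line. By Eqs.~(\ref{rate}) and~(\ref{heavy}) the sum has the rate
$\beta\max_{b\ne b'}\tau_b$, while $h_{b'}$ has the larger rate
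$\beta\tau_{b'}$. In both cases (C) gives $\sum_{b\ne0}g_b=0$, and (B) gives
$g_b=0$ for each internal line.

Next we use Eq.~(\ref{step}) with $S$ a short internal line. It shows that
$g_U=0$ for every pair $U$ of internal lines, unless both have the mass
$m_0$. These remaining pairs have a single type. The second equation
in~(\ref{start}) implies $\sum_{|U|=2,\,0\notin U}g_U=0$, so they vanish as
well. The only term now left in Eq.~(\ref{step}) is that of the pair
containing line $0$, which is therefore zero. All sets with two lines are
thus settled. For $p=0$ we also have $G_\emptyset=F=0$.

{\em Induction.} Let $U$ be a short set of the next size. Its subsets are
short. If $0\in U$, we remove an internal line from $U$ and apply
Eq.~(\ref{step}) to the remaining set. The sum runs over internal lines only,
and (B) gives $g_U=0$. If $0\notin U$, we remove any line. The term of
Eq.~(\ref{step}) with $b=0$ has just been shown to vanish, and (B) again
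gives $g_U=0$.

For $p=0$ or $\ell\ge1$ we have shown that all $G_S(\omega)$ vanish. By (A)
this means $\omega\in\nabla V$, so $F$ is injective on $H$ and
$\dim F(V)=r$.

For $p\ne0$ and $\ell=0$ only $G_\emptyset$ and $G_{\{0\}}$ can be nonzero.
The latter occurs only if line $0$ is short, and then
$G_{\{0\}}+sG_\emptyset=F=0$ by Eq.~(\ref{three}). By (A) the kernel of $F$
in $H$ has dimension at most one. It contains the nonzero class $\omega_0$ of
Eq.~(\ref{tad}), which is itself a total derivative. Hence $\dim F(V)=r-1$.
This completes the proof of the result stated in Sec.~3.

\section{Conclusion}
The configuration space reduction of ref.~\cite{GKP} extends, exactly in $D$,
to sunset-type diagrams with any number of loops and any masses. We have
proved that this reduction is complete at every point with zero or timelike
momentum. The number of independent integrals is given by Eq.~(\ref{main})
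and depends only on which masses are equal and which of the sums
$\sum\pm m_i$ vanish. In particular, the vacuum water melon with $n$ equal
masses requires exactly $\lceil n/2\rceil$ integrals.

The result concerns linear relations within one family which hold identically
in $D$. It does not exclude further relations at integer $D$, or relations
like that of ref.~\cite{extra} which involve a term from outside the family.
Our proof of independence uses the ordering of real masses and does not cover
a fixed spacelike momentum.

\section*{Appendix}
{\em Analyticity of $\rho_U$.} We use the variables of Eq.~(\ref{compact}).
Where $\Phi>0$, the measure in Eq.~(\ref{mellin}) is analytic up to and
including $z=0$, and this face is the only possible boundary. The level sets
of $\Phi$ are compact. The vector field with components
$\partial\Phi/\partial w_i$, $\partial\Phi/\partial y_i$ and
$z^2\partial\Phi/\partial z$ is analytic and tangent to $z=0$. The derivative
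of $\Phi$ along it is positive wherever $0<\Phi<c_U^*$. After dividing the
field by this derivative we obtain an analytic flow which maps level sets
onto level sets. The integral over a level set thus becomes the integral of
an analytic function of $\phi$ over a fixed compact set. It is analytic in
$\phi$, and so are its derivatives.

\medskip\noindent
{\em Exponential type.} Put $R=|\nu|$. For fixed $c$ and $\re\nu\le\nu_0$,
Stirling's formula gives $|\Gamma(c-\nu)|=R^{-\re\nu}e^{O(R)}$. It is
therefore enough to bound the contour integrals in Eq.~(\ref{hdef}) by
$R^{\kappa\re\nu}e^{O(R)}$. For $Y_S$ we take the line $\re x=R$. For $J^-$
we take the segment from $0$ to $R$, followed by the lower half of this line.

On the line, the integrand is $x^{\kappa\nu}\prod m_i^\nu$ times a polynomial
in $x$, in $\nu$ and in Bessel functions of the orders $\mu=-\nu$ and
$\mu=-\nu-1$. The representations~\cite{Watson}
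\begin{eqnarray*}
K_\mu(z)&=&\intl e^{-z\cosh y}\cosh\mu y\,dy,\\
I_\mu(z)&=&\frac1\pi\int_0^\pi e^{z\cos y}\cos\mu y\,dy
-\frac{\sin\pi\mu}\pi\intl e^{-z\cosh y-\mu y}dy
\end{eqnarray*}
bound each Bessel function by $e^{O(R)}$, uniformly on the line. The integral
of $|x|^{\kappa\re\nu+C}$ then gives the required estimate.

On the segment, Eq.~(\ref{poisson}) bounds $u_i$ and $v_i$ by
$R^{\re\nu}e^{O(R)}$ for each line which carries $\bar I$. For $\ell=1$ there
are $N=\kappa$ such lines and no others. For $\ell=0$ there are $\kappa+1$ of
them and one line $b$ which carries $K$. The inequality
$|K_\mu(z)|\le\frac12\Gamma(\re\mu)(2/z)^{\re\mu}$ for $z>0$ bounds
$x^{-2\nu}u_b$ and $x^{-2\nu}v_b$ by $R^{-\re\nu}e^{O(R)}$. In both cases the
product has the required size.

Finally, the Phragm\'en--Lindel\"of theorem is used in the following
form~\cite{Boas}. A function which is holomorphic and of exponential type for
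$\re\nu\le\nu_0$, and bounded on $\re\nu=\nu_0$, is $O(e^{-C\re\nu})$ in the
half-plane. In Sec.~5.4 it is applied after division by a power of $\nu$.

\end{document}
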